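\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\Sg}{\Sigma_{g,1}}
\newcommand{\Cs}{\mathfrak{Cs}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\rI}{\mathsf{I}}
\newcommand{\rT}{\mathsf{T}}
\newcommand{\rC}{\mathsf{C}}
\newcommand{\rL}{\mathsf{L}}
\newcommand{\rR}{\mathsf{R}}
\newcommand{\rO}{\mathsf{O}}
\newcommand{\rA}{\mathsf{A}}

\begin{document}

\title[A Contractible Complex of Chord Slides]
{A Contractible Complex of Chord Slides and the Mapping Class Group of a Marked Surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
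Bene proved that five types of relations among chord slides present the mapping class groupoid of an orientable surface with one boundary component.

We extend this presentation to all dimensions. For linear chord diagrams on any surface, orientable or not, we construct a contractible complex whose vertices are marked chord diagrams, whose edges are chord slides, and whose cells are indexed by diagrams with a set of descents. The mapping class group acts freely, and the boundary of each cell is read from an explicit polytope of slides. For a once bordered orientable surface the complex has the least possible dimension. We also show that Bene's relations are complete on every compact surface once there are three chords, and that in his setting none of the triangle, commutativity and two pentagon relations can be omitted.
\end{abstract}

\maketitle

\section{Introduction}

The fatgraph decomposition of Teichm\"uller space \cite{harer86,penner} describes mapping classes as sequences of Whitehead moves. For an orientable surface $\Sg$ of genus $g$ with one boundary component, Andersen, Bene and Penner \cite{abp} related these moves to chord slides on linear chord diagrams. Bene \cite{bene} then proved that chord slides generate the groupoid of marked chord diagrams, and that all relations among them follow from involutivity $\rI$, the triangle $\rT$, commutativity $\rC$, and the left and right pentagons $\rL$ and $\rR$.

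Chord slides have since been used in bordered Floer homology \cite{lot,zhan} and to construct mapping class group actions from Hopf monoids \cite{mv}. Bene's theorem leaves three matters open. It describes only the 2-skeleton of a classifying space. The known finite models, such as those of \cite{abe,godin}, are built from general fatgraphs or slit domains and not from chord slides. It treats only $\Sg$, so that for more boundary components \cite{mv} turns to a presentation by Dehn twists. Finally, it does not say whether all the relations are needed.

In this paper we settle these three points. Call a gap between consecutive chord ends a \emph{descent} if one of these two ends has its opposite end to the left of both. Our main result, Theorem \ref{thm:main}, gives a contractible complex with one $k$-cell for each marked chord diagram and each set of $k$ of its descents. Its edges are chord slides, its 2-cells are Bene's squares and pentagons, and its boundary operator is given by a closed formula in every degree. The diagrams may have any number of linear cores, any number of boundary cycles, and twisted chords. The quotient by the mapping class group is a finite classifying space. For $\Sg$ it has dimension $4g-2$, which is optimal.

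From the construction we deduce that $\rI,\rT,\rC,\rL,\rR$ are complete for all connected diagrams with at least three chords, including diagrams with circular cores on closed surfaces (Theorem \ref{thm:pres}). This is sharp in two ways (Theorem \ref{thm:indep}). On $\Sg$ with $g\geq2$, none of $\rT,\rC,\rL,\rR$ follows from the other relations. On $\Sigma_{1,1}$, where there are only two chords, a further square is needed.

We do not use Whitehead moves or assume Bene's theorem. Instead we regard chord diagrams as the maximal simplices of an arc complex introduced by Harer \cite{harer85}, whose connectivity was established by Wahl \cite{wahl}. We also use Hatcher's surgery argument \cite{hatcher}. Descents and the cycles dual to them are modeled on the homology facets of a shelling \cite{bw}, and for a polygon the arc complex is known to be shellable \cite{tzanaki}. In general our ordering of diagrams has no first element, so we construct the cycles directly.

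\section{Marked Chord Diagrams}

A \emph{marked surface} is a compact surface $S$, possibly disconnected or non-orientable, with finitely many marked points colored black and white. Each component of $S$ and each boundary circle must contain points of both colors, and the colors must alternate along $\partial S$. No component may be a disc or a sphere with only two marked points. A \emph{boundary side} is a segment of $\partial S$ between consecutive marked points. We call $S$ \emph{linear} if all its black points lie on $\partial S$. The mapping class group $MC(S)$ consists of the isotopy classes of homeomorphisms that fix $\partial S$ pointwise and preserve the colored set of marked points.

All paths below are embedded, except that their endpoints may coincide, and their interiors avoid $\partial S$ and the marked points.

\begin{definition}
A \emph{chord} is a path between black points. A \emph{marked chord diagram}, or simply a \emph{diagram}, is an isotopy class of families of chords with disjoint interiors which meet every black point and cut $S$ into discs, each containing exactly one white point.
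\end{definition}

We picture each black point as a \emph{core}, on which the chord ends sit in the order in which they arrive. The core is an interval for a boundary point and a circle for an interior point. The chords are bands attached to the cores, possibly with a twist. Every abstract diagram with an end on each core arises in this way: thicken it, retain the boundary curves that run along the back of an interval core, and cap the others by discs with a white point. The number of chords depends only on $S$, by the Euler characteristic.

We give $\Sg$, for $g\geq1$, one black and one white point, both on the boundary. Its diagrams are the marked bordered chord diagrams of \cite{bene}, with the core and the tail contracted to the black point.

Let $\Cs(S)$ be the groupoid whose objects are the diagrams on $S$, with exactly one morphism from each object to each object. For $\Sg$ this is Bene's groupoid, because Teichm\"uller space is simply connected.

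If $S$ is linear, a mapping class that preserves a diagram fixes each of its ends, and is therefore trivial by the Alexander trick. Thus $MC(S)$ acts freely on diagrams. There are finitely many orbits, since there are finitely many combinatorial types.

\subsection{Chord slides}

We write $\bar u$ for the end opposite to a chord end $u$. A \emph{gap} is a segment of a core between consecutive ends. If a gap lies between ends $u$ and $v$ of different chords, the \emph{slide} $u/v$ at this gap moves $u$ across the gap and along the side of the chord of $v$, until it is next to $\bar v$. The ends keep their names under a slide. Reading products from left to right, we have the following relations.

\begin{itemize}
\item Involutivity $\rI$: $(u/v)(u/\bar v)=1$.
\item Triangle $\rT$: $(u/v)(\bar v/u)(\bar u/\bar v)=1$. This returns the same diagram with the names of the two chords exchanged.
\item Commutativity $\rC$: two slides involving four distinct chords commute.
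\item Pentagons $\rL$ and $\rR$: if $u,v,w$ are consecutive ends of three distinct chords, then
\begin{equation}\label{eq:pent}
(w/v)(v/u)=(v/u)(w/u)(w/v).
\end{equation}
This is $\rL$ if $u,v,w$ run from left to right, and $\rR$ otherwise.
\item Opposite end commutativity $\rO$: slides $u/v$ and $\bar u/w$ involving three distinct chords commute.
\item Adjacent commutativity $\rA$: if $u,v,w$ are consecutive ends, the slides $u/v$ and $w/v$ commute. We allow $w=\bar u$, and call this two-chord case $\rA_2$.
\end{itemize}

\section{Chord Diagram -- Arc System Correspondence}

An \emph{arc} is an isotopy class of paths from a black point to a white point, other than the class of a boundary side. Let $\B(S)$ be the simplicial complex whose simplices are the sets of arcs that can be drawn with disjoint interiors. We allow the empty simplex. Cutting $S$ along a simplex $\sigma$ gives a marked surface $S_\sigma$, and the link of $\sigma$ is $\B(S_\sigma)$.

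Each gap of a diagram is a corner of one of the complementary discs. Joining this corner to the white point of the disc gives an arc, which we identify with the gap. We denote the number of gaps of a diagram by $d(S)$.

\begin{lemma}\label{lem:corr}
Taking gaps is a bijection from the diagrams on $S$ to the maximal simplices of $\B(S)$. Let $a$ be a gap of $D$. If $a$ lies between ends $u,v$ of different chords, then exactly three diagrams contain $D\setminus a$, namely $D$ and the results of $u/v$ and $v/u$. Otherwise $D$ is the only one.
\end{lemma}

\begin{proof}
The gaps of a diagram cut $S$ into quadrilaterals, each having one chord as its black diagonal. No union of such quadrilaterals is a bigon without interior marked points, so the gaps are distinct arcs. They form a maximal simplex, since a quadrilateral contains no arc. Conversely, every other connected marked surface contains an arc. So a maximal simplex cuts $S$ into quadrilaterals, and their black diagonals form a diagram.

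If $u$ and $v$ belong to different chords, erasing $a$ merges two quadrilaterals into a hexagon. Its arcs are its three long diagonals. One is $a$, and the other two start at the corners holding $\bar u$ and $\bar v$. These give the two slides. Otherwise erasing $a$ glues a quadrilateral to itself. The result is a bigon with an interior marked point, or a M\"obius band with two marked points, and each of these contains just one arc.
\end{proof}

From now on we identify a diagram with its set of gaps. The diagrams on $S_\sigma$ are the diagrams on $S$ that contain $\sigma$, with the cores cut at the gaps in $\sigma$.

\begin{observation}\label{obs:graph}
If $d(S)=2$, then $\B(S)$ is a graph whose edges are the diagrams, and a slide passes from one edge to another through a common vertex. The relations $\rI$ and $\rT$ fill in the triangle of slides at each trivalent vertex. Hence loops of slides modulo $\rI$ and $\rT$ correspond to homotopy classes of loops in this graph.
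\end{observation}

\subsection{Connectivity}

We use the following theorem of Wahl \cite[Theorem 2.3(2)]{wahl}, which corrects and extends \cite[Theorem 1.6]{harer85}. We state the case of alternating colors. Let $S$ be connected, with $r$ boundary circles, $b$ black points and no interior marked points, and write $\chi(S)=2-h-r$. Then $\B(S)$ is $(2h+2r+b-6)$-connected.

\begin{lemma}\label{lem:conn}
The complex $\B(S)$ is $(d(S)-2)$-connected. If $S$ has an interior marked point, it is contractible.
\end{lemma}

\begin{proof}
Disjoint unions of surfaces give joins of complexes, so we may assume that $S$ is connected. If there is no interior marked point, a diagram has $n=b-\chi(S)$ chords and $2n-b=2h+2r+b-4$ gaps, and Wahl's theorem applies.

For an interior marked point $x$ we use surgery as in \cite{hatcher}. Fix an arc $\alpha$ ending at $x$, and consider a simplicial map from a finite complex to $\B(S)$. Represent the images of the vertices by paths, so that adjacent vertices have disjoint paths and all paths cross $\alpha$ transversely at distinct points. Let $\beta$ be the path with the crossing nearest to $x$. Form a new path that starts at the endpoint of $\beta$ whose color differs from that of $x$, runs beside $\beta$ up to this crossing, and then runs beside $\alpha$ to $x$. It represents an arc, because $x$ is interior. It misses $\beta$ and every path that misses $\beta$. Substituting it for $\beta$ therefore gives a contiguous map with fewer crossings. After finitely many steps the map lands in the star of $\alpha$.
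\end{proof}

\subsection{The octagon}\label{sect:octagon}

Suppose that two gaps connect three distinct chords. Cutting along all other gaps leaves an octagon and some quadrilaterals. Number the corners of the octagon cyclically by $\bZ/8$, with the even corners black, and let $\delta_i$ be the diagonal from $i$ to $i+3$. The arc complex consists of a cycle with the eight edges $\{\delta_i,\delta_{i+3}\}$ and four \emph{rungs} $\{\delta_i,\delta_{i+4}\}$. Its cycles of length five and four are
\[
P_i=(\delta_i,\delta_{i+3},\delta_{i+6},\delta_{i+1},\delta_{i+4}),
\qquad
Q_i=(\delta_i,\delta_{i+3},\delta_{i+7},\delta_{i+4}).
\]
Each pentagon relation is some $P_i$, and each three-chord instance of $\rO$ or $\rA$ is some $Q_i$. Even rotations permute the $P_i$ of a given parity transitively. The reflection $j\mapsto -j$ changes this parity and reverses the cores. Thus every $P_i$ is a pentagon relation. On an oriented surface, with cores and octagons directed by the orientation, one parity gives $\rL$ and the other gives $\rR$.

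\begin{lemma}\label{lem:OA}
If $S$ is connected and its diagrams have at least three chords, then $\rO$ and $\rA$, including $\rA_2$, follow from $\rI,\rT,\rL,\rR$.
\end{lemma}

\begin{proof}
The three-chord cases are as in \cite[Lemma 6.1]{bene}: the cycles $P_i$ and $P_{i+3}$ share a path of length three, and their remaining edges form $Q_i$.

Now consider $\rA_2$ for consecutive ends $u,v,\bar u$. By connectedness, an end $w$ of a third chord is adjacent to $u$, $\bar u$ or $\bar v$. In the last case we pass to the opposite corner of the square, where $u$ and $\bar u$ flank $\bar v$. After renaming, we may thus assume that $w,u,v,\bar u$ are consecutive. The pentagon
\[
(u/w)(w/v)=(u/v)(w/v)(u/w)
\]
holds both before and after the slide $\bar u/v$. It expresses $u/v$ in terms of slides $u/w$ and $w/v$ and their inverses. These commute with $\bar u/v$ by the three-chord cases of $\rO$ and $\rA$. Hence so does $u/v$.
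\end{proof}

\section{Descents}\label{sect:descents}

In this section $S$ is linear. Place its cores one after another on a line, in any fixed order and with any fixed directions. This gives a linear order $\prec$ on the ends of every diagram. The order is preserved by $MC(S)$ and inherited by each $S_\sigma$.

The arcs are linearly ordered too, first by their cores and then by the direction in which they leave the core. To make this precise, give $S$ a hyperbolic metric with geodesic boundary and with the marked points at infinity, and order the geodesic representatives along a horocycle. Disjoint representatives of distinct arcs or chords leave a core in this order.

\begin{definition}
A gap between consecutive ends $u\prec v$ is a \emph{descent} if $\bar u\prec u$ or $\bar v\prec u$. A diagram is \emph{full} if all its gaps are descents.
\end{definition}

Whether a gap is a descent does not change when we cut along other gaps. On $\Sg$, a gap is a descent unless it lies between two left ends of chords.

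Let $Z(S)$ be the group of cycles of degree $d(S)-1$ in the augmented oriented chain complex of $\B(S)$. Its elements are integral combinations of oriented diagrams. We shall find a basis of $Z(S)$ indexed by the full diagrams.

\begin{lemma}\label{lem:max}
Every nonzero $z\in Z(S)$ contains a full diagram.
\end{lemma}

\begin{proof}
Choose a strictly increasing real function on the finitely many arcs occurring in $z$. Let $D$ be a diagram of $z$ on whose gaps this function has the largest sum. Suppose that a gap $a$ of $D$, between $u\prec v$, is not a descent. If $v=\bar u$, no other diagram contains $D\setminus a$. Otherwise $\bar u$ and $\bar v$ both come after $v$, so by Lemma \ref{lem:corr} both slides at $a$ replace it by a later arc. In either case $D$ is the only diagram of $z$ containing $D\setminus a$. This contradicts $\partial z=0$.
\end{proof}

\subsection{Sweeps}

A \emph{diagram sphere} on $S$ is a subcomplex of $\B(S)$ isomorphic to the boundary complex of a simplicial polytope of dimension $d(S)$. When $d(S)=0$ this means $\{\emptyset\}$. The dual of a diagram sphere is a simple polytope whose vertices are diagrams and whose edges are slides.

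Let $a$ be an arc on the core $x$, and let $c$ be a chord from $x$ to a different core $y$. Let $\Lambda$ be a diagram sphere on $S_a$, and assume that each diagram $E$ of $\Lambda$ satisfies the following conditions:
\begin{itemize}
\item $E$ contains $c$, and the end of $c$ on $x$ is adjacent to $a$;
\item $E$ has no gap on $y$ on the side of the band $c$ that faces $a$.
\end{itemize}
Let $u_1,\dots,u_{m+1}$ be the ends of $E$ on $x$ that are separated from $c$ by $a$, in order of distance from $a$. The number $m\geq0$ depends on $E$. For $0\leq i\leq m+1$, let $E_i$ be the diagram on $S$ obtained from $E$ by sliding $u_1,\dots,u_i$ in turn along $c$.

\begin{lemma}\label{lem:sweep}
The diagrams $E_i$, for all $E$ and $i$, are distinct and are the facets of a diagram sphere on $S$. We call it the \emph{sweep} of $\Lambda$ at $a$.
\end{lemma}

\begin{proof}
Let $V$ be the set of vertices of $\Lambda$ that lie on $x$ and are separated from $c$ by $a$. Let $e$ be the boundary side at that end of the core $x$. For $t\in V\cup\{e\}$, let $t^*$ be the class of the path that follows $c$ from $y$ to $x$ and then follows $t$.

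Write $E\cap V=\{t_1,\dots,t_m\}$ in order of distance from $a$, and put $t_0=a$ and $t_{m+1}=e$. The slide of $u_i$ replaces the gap $t_{i-1}$ by $t_i^*$. Hence
\begin{equation}\label{eq:prism}
E_i=\{t_1^*,\dots,t_i^*,\,t_i,\dots,t_m\}\cup(E\setminus V).
\end{equation}
In particular every $t^*$ is an arc. These arcs are pairwise distinct. By the second condition above, they also differ from $a$ and from the vertices of $\Lambda$.

Form the suspension of $\Lambda$ with poles $a$ and $e^*$. Go through $V$ in order of distance from $a$, and for each $t$ perform a stellar subdivision of the edge $\{e^*,t\}$, calling the new vertex $t^*$. The facet $E\cup a=E_0$ is left unchanged. The facet $E\cup e^*$ is divided into precisely the simplices \eqref{eq:prism} with $1\leq i\leq m+1$. Suspensions and stellar subdivisions preserve the class of boundary complexes of simplicial polytopes, so the lemma follows.
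\end{proof}

We now assign a diagram sphere $\Lambda(D)$ to every full diagram $D$, by induction on $d(S)$. If $d(S)=0$, put $\Lambda(D)=\{\emptyset\}$. Otherwise let $y$ be the first core that belongs to a component of $S$ containing a gap. In any diagram, the first gap on $y$, if there is one, fails to be a descent. So in $D$ the core $y$ carries a single end, of some chord $c$. The other end of $c$ is adjacent to one gap $a_1$, or to two gaps $a_1<a_2$.

Let $S'$ be the result of cutting along these one or two gaps. The diagram $D$ is full on $S'$, so it has a sphere $\Lambda'(D)$ there. The quadrilateral of $c$ is a component of $S'$, so every diagram on $S'$ contains $c$. Define $\Lambda(D)$ by sweeping $\Lambda'(D)$ along $c$, first at $a_2$ if it exists (in the surface $S_{a_1}$), and then at $a_1$. The conditions of Lemma \ref{lem:sweep} hold both times, since the two sweeps use opposite sides of $c$.

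Orient $D$, and let $z(D)\in Z(S)$ be the fundamental cycle of $\Lambda(D)$ in which $D$ has coefficient $1$.

\begin{proposition}\label{prop:basis}
The only full diagram in $\Lambda(D)$ is $D$. The cycles $z(D)$ form a basis of $Z(S)$, and the coordinate of a cycle $z$ along $z(D)$ is the coefficient of $D$ in $z$.
\end{proposition}

\begin{proof}
If a diagram of $\Lambda(D)$ is obtained by sliding at least one end along $c$, then it has a gap on $y$ and is not full. The remaining diagrams are those of $\Lambda'(D)$. If one of these is full on $S$, it is full on $S'$, and so equals $D$ by induction.

It follows that the $z(D)$ are linearly independent. Subtracting from any cycle the multiples of the $z(D)$ given by its coefficients leaves a cycle with no full diagram. This cycle vanishes by Lemma \ref{lem:max}.
\end{proof}

\begin{lemma}\label{lem:two}
If $d(S)=2$ and $D$ is full, then $\Lambda(D)$ is a cycle of length four or five, and its loop of slides is an instance of $\rC$, $\rO$, $\rA$, $\rL$ or $\rR$.
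\end{lemma}

\begin{proof}
If both gaps are adjacent to $c$, each sweep moves one end, and we obtain $\rA$. Otherwise $\Lambda'(D)$ consists of two diagrams, related by a slide $u/v$ in a hexagon that does not contain $c$. The sweep at $a_1$ moves the ends lying on one core of $S'$. If this core is not a corner of the hexagon, we obtain $\rC$. If it is the corner holding $\bar u$, we obtain $\rO$. At either of the other two corners there are two ends in one diagram and one end in the other. We then obtain a cycle of length five in an octagon, which is $\rL$ or $\rR$.
\end{proof}

\section{Higher Relations in $\Cs(S)$}

Let $S$ be linear, let $D$ be any diagram, and let $J=\{a_1,\dots,a_k\}$ be a set of descents of $D$. Then $D$ is full on $S_{D\setminus J}$. We write $\Lambda(D,J)$ and $z(D,J)$ for its sphere and cycle on that surface, with the orientation $[a_1,\dots,a_k]$.

The sweeps reach each diagram $E$ of $\Lambda(D,J)$ from $D$ by a definite sequence of slides. Let $\ell(E)$ be its length. Starting from the list $a_1,\dots,a_k$, let each slide put its new gap in the place of the old one, and call the final list $b_1^E,\dots,b_k^E$. Coherently oriented adjacent facets differ by such a replacement and a sign, so
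\begin{equation}\label{eq:z}
z(D,J)=\sum_{E}(-1)^{\ell(E)}\,[b_1^E,\dots,b_k^E].
\end{equation}

\subsection{Main theorem}

\begin{theorem}\label{thm:main}
For every linear marked surface $S$ there is a contractible CW complex $K(S)$, on which $MC(S)$ acts freely with finitely many orbits of cells, with the following properties.
\begin{enumerate}
\item The $k$-cells are the pairs $(D,J)$, where $D$ is a marked chord diagram and $J$ is a set of $k$ descents of $D$.
\item The edge $(D,\{a\})$ is the slide at $a$ along whichever of the two adjacent chords reaches farther to the left. Modulo $\rI$ and $\rT$, every slide is a path of at most two edges. With slides written in this way, each $2$-cell is attached along an instance of $\rC$, $\rO$, $\rA$, $\rL$ or $\rR$.
\item In every degree, the cellular boundary is
\[
\partial(D;a_1,\dots,a_k)=\sum_{E}\sum_{i=1}^k(-1)^{\ell(E)+i-1}
(E;b_1^E,\dots,\widehat{b_i^E},\dots,b_k^E).
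\]
Here $E$ runs over the diagrams of $\Lambda(D,J)$. The symbols are alternating in the listed gaps, and are zero unless all listed gaps are descents.
\item The dimension of $K(\Sg)$ is $4g-2$. No contractible complex with a free action of $MC(\Sg)$ has smaller dimension.
\end{enumerate}
\end{theorem}

\begin{proof}
For a simplex $\sigma$ of $\B(S)$, call $d(S_\sigma)=d(S)-|\sigma|$ its \emph{rank}, and put $Z_\sigma=Z(S_\sigma)$. For a vertex $a$ of the link of $\sigma$, write a chain $z$ in that link as $[a]*\iota_az$ plus terms not containing $a$. The operators $\iota_a$ anticommute with one another and with the simplicial boundary. We therefore have a chain complex
\[
A_k=\bigoplus_{\operatorname{rank}\sigma=k}Z_\sigma,
\qquad
\Delta z=(\iota_az)_a\in\bigoplus_aZ_{\sigma\cup a}\quad\text{for }z\in Z_\sigma .
\]
By Proposition \ref{prop:basis}, the cycles $z(D,J)$ with $|J|=k$ form a basis of $A_k$. Applying $\iota_a$ to \eqref{eq:z} and reading off the coefficients of the full diagrams shows that $\Delta$ is given by the formula in (3).

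We build $K(S)$ one skeleton at a time, starting with the set of diagrams. Let $K_\sigma$ be the union of the cells $(D,J)$ with $\sigma\subset D\setminus J$. The inductive hypothesis is that the $(k-1)$-skeleton has cellular chain complex $A_{\leq k-1}$, and that $K_\tau$ is a contractible subcomplex whenever $\tau$ has rank less than $k$.

Let $\sigma$ have rank $k\geq1$, and put $U_\sigma=\bigcup_aK_{\sigma\cup a}$, where $a$ runs over the vertices of $\B(S_\sigma)$. The intersection of the $K_{\sigma\cup a}$ for $a$ in a nonempty set $\rho$ is $K_{\sigma\cup\rho}$ if $\rho$ is a simplex of $\B(S_\sigma)$, and is empty otherwise. By the nerve theorem, $U_\sigma$ is homotopy equivalent to $\B(S_\sigma)$. Thus it is $(k-2)$-connected by Lemma \ref{lem:conn}. Its dimension is at most $k-1$.

We claim that $\Delta$ maps $Z_\sigma$ isomorphically onto $\widetilde H_{k-1}(U_\sigma)$. Injectivity is clear, and so is the case $k=1$. For $k\geq2$, a $(k-1)$-cycle of $U_\sigma$ is a finitely supported family $z_a\in Z_{\sigma\cup a}$ with $\iota_bz_a+\iota_az_b=0$ for all $a,b$. Define a chain $z$ by giving $[a_1,\dots,a_k]$ the coefficient that $[a_2,\dots,a_k]$ has in $z_{a_1}$. The equations above make this rule alternating. We have $\iota_az=z_a$, so $\iota_a\partial z=-\partial z_a=0$ for every $a$. Hence $z\in Z_\sigma$, which proves the claim.

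For each pair $(D,J)$ with $D\setminus J=\sigma$, we now attach a $k$-cell to $U_\sigma$ along a map representing $\Delta z(D,J)$. We must choose these maps so that the resulting space $K_\sigma$ is contractible.

If $k=1$, then $U_\sigma$ is a point or consists of the three diagrams of a hexagon. In the first case there is no cell to attach. In the second, the diagram whose gap lies at the first black corner is not full, and the other two are full. Their cycles join them to the first diagram, by the slides described in (2). So $K_\sigma$ is a path of two edges, and $\rT$ expresses the third side of the triangle in terms of them.

If $k=2$, then $U_\sigma$ is obtained from the connected graph $\B(S_\sigma)$ by replacing each edge with a vertex and each vertex with a tree, as in Observation \ref{obs:graph}. The diagrams that are not full form a spanning tree of $\B(S_\sigma)$. Indeed, they contain no cycle by Lemma \ref{lem:max}, and they connect the endpoints of each full edge $D$ through the rest of $\Lambda(D,J)$. The loops $\Lambda(D,J)$ are thus the fundamental cycles of this tree, and give a free basis of $\pi_1(U_\sigma)$. Attaching discs along them makes $K_\sigma$ contractible. Lemma \ref{lem:two} identifies the attaching loops, which completes (2).

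If $k\geq3$, then $U_\sigma$ is simply connected, and the Hurewicz theorem represents the classes $\Delta z(D,J)$ by spheres. These classes are a basis of the only possibly nonzero reduced homology group of $U_\sigma$. Hence $K_\sigma$ is simply connected and acyclic, and so contractible.

The group $MC(S)$ acts freely on the pairs $(D,J)$, with finitely many orbits, and respects the cycles $z(D,J)$. We choose one attaching map in each orbit and translate it. This completes the induction, and $K(S)=K_\emptyset$ is contractible.

Finally, a diagram on $\Sg$ has $4g-1$ gaps, and the first of these is not a descent. So $\dim K(\Sg)\leq4g-2$. The cohomological dimension of $MC(\Sg)$ is $4g-2$ by Harer \cite{harer86}, which gives (4).
\end{proof}

The proof determines the attaching maps of cells of dimension at least three up to homotopy. We do not claim that $K(S)$ is a regular complex, or that its dimension is optimal for every $S$.

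\section{Presentations}

The 2-skeleton of $K(S)$ gives a presentation of $\Cs(S)$. For this purpose equivariance is not needed, and we can drop the assumption that $S$ is linear.

\begin{theorem}\label{thm:pres}
Let $S$ be any connected marked surface, orientable or not, and with or without boundary. Then $\Cs(S)$ is generated by chord slides. If the diagrams on $S$ have at least three chords, every relation follows from $\rI,\rT,\rC,\rL,\rR$. If they have fewer, the same holds after adding $\rA_2$.
\end{theorem}

\begin{proof}
Repeat the construction in the proof of Theorem \ref{thm:main}, with the following change. If $S_\sigma$ is linear, order its cores in any way, independently for different $\sigma$, and attach cells along the basis of $Z_\sigma$ given by Proposition \ref{prop:basis}. If $S_\sigma$ is not linear, then $\B(S_\sigma)$ is contractible by Lemma \ref{lem:conn}. In that case $Z_\sigma=0$ and $U_\sigma$ is already contractible, so we attach nothing.

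We obtain a contractible complex whose vertices are the diagrams and whose edges are slides. Every slide is a path of edges modulo $\rI$ and $\rT$, and every 2-cell is an instance of $\rC,\rO,\rA,\rL$ or $\rR$. Since the complex is connected and simply connected, the slides and these seven relations present $\Cs(S)$. With at least three chords, Lemma \ref{lem:OA} removes $\rO$ and $\rA$. With fewer, $\rA_2$ is the only 2-cell that can occur.
\end{proof}

Passing to quotients extends the group presentations of \cite{bene} to all dimensions.

\begin{corollary}
Let $S$ be linear and let $\Gamma$ be a subgroup of $MC(S)$. Then $K(S)/\Gamma$ is a $K(\Gamma,1)$. In particular, $MC(\Sg)$ has a finite classifying space of dimension $4g-2$ whose cells are unmarked bordered chord diagrams with a set of descents. The Torelli group has one whose cells are homology marked diagrams with a set of descents.
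\end{corollary}

For example, in genus one the only unmarked diagram is $u\,v\,\bar u\,\bar v$, and its last two gaps are descents. The quotient has one vertex, two edges $s,t$ and one 2-cell, of type $\rA_2$. The resulting relation is $t^2=sts$, which becomes the braid relation on setting $t=sr$.

\section{Independence of the Relations}

We return to $\Sg$, with $\rI$ always imposed, and show that the list in Theorem \ref{thm:pres} cannot be shortened. The statement concerns whole families of relations, and not their individual instances.

\begin{theorem}\label{thm:indep}
For $g\geq2$, none of $\rT,\rC,\rL,\rR$ follows from the other three in $\Cs(\Sg)$. For $g=1$, the relation $\rA_2$ does not follow from all four.
\end{theorem}

\begin{proof}
For $g=1$ there are no instances of $\rC,\rL,\rR$ as defined above. Modulo $\rI$ and $\rT$ we are left with the 1-skeleton of $K(\Sigma_{1,1})$, in which the attaching loop of a 2-cell is essential. So let $g\geq2$.

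\emph{The triangle.} A loop of slides permutes the names of the chords. This permutation is trivial for $\rI,\rC,\rL,\rR$, and is a transposition for $\rT$.

\emph{Commutativity.} For a slide $s=u/v$, let $j(s)$ count the ends of other chords that lie between the old and the new position of $u$. The count is taken with a plus sign if $u$ moves to the right and a minus sign otherwise. Put $\varepsilon(s)=1$ if $v\prec u$, and $\varepsilon(s)=-1$ otherwise. We show that $f=j-2\varepsilon\bmod3$ respects every relation except $\rC$. Both $j$ and $\varepsilon$ change sign under inversion, so $f$ respects $\rI$.

In any relation we may ignore the chords that are not involved. Their contribution to $j$ is the change in the number of pairs in which an uninvolved end precedes an involved end, and this change sums to zero around a loop. For $\rT$ we thus get total $j=0$ and total $\varepsilon=\pm3$.

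For $\rL$, in the form \eqref{eq:pent}, let $X$ be the corner of the octagon holding $u,v,w$. Let $U,V,W$ be the corners holding $\bar u,\bar v,\bar w$. Write $[XY]=1$ if $X$ precedes $Y$ and $[XY]=0$ otherwise, and put $\omega=[WU]-[WX]$. On the left side of \eqref{eq:pent}, the values of $j$ are
\[
[XV]-1+[UV]-[UX]\qquad\text{and}\qquad [VU]-[VX]+\omega .
\]
On the right side they are
\[
[XU]+\omega,\qquad 1-[UX]+[VU]-[VX],\qquad [XV]-[XU]+[UV].
\]
Since $[UV]+[VU]=1$, the second total exceeds the first by $2$. All five slides have $\varepsilon=1$, so the totals of $f$ agree. Reflection negates $j$ and $\varepsilon$, and gives the same conclusion for $\rR$.

Now take the diagram $x_1\cdots x_{2g}\,\bar x_1\cdots\bar x_{2g}$, which has one boundary cycle. Counting only the four chords involved, the total of $j$ is $2+3$ along $(x_2/x_1)(x_4/x_3)$ and $2+1$ along $(x_4/x_3)(x_2/x_1)$. The totals of $\varepsilon$ agree, so $f$ does not respect $\rC$.

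\emph{The pentagons.} Let $e$ be the boundary side that runs from the black point to the white point in the boundary orientation. Whenever $e$ is a side of a hexagon or an octagon, number the corners in the positive direction with $e=01$. Let $G$ be the complete bipartite graph on two copies of the set of all arcs and boundary sides. In a diagram, the quadrilateral containing $e$ has a side $\alpha$ following $e$ and a side $\beta$ preceding it. Map the diagram to the midpoint of the edge $(\alpha,\beta)$ of $G$.

A slide whose hexagon does not contain $e$ leaves this edge unchanged, and we map it to a constant path. The three diagrams of a hexagon containing $e$ map to the edges
\[
(12,03),\qquad(12,05),\qquad(14,05),
\]
which form a path in $G$. We map the slides of this hexagon to the corresponding segments of the path. Then $\rI$ and $\rT$ map to trivial loops. So does $\rC$, since at most one of its two hexagons contains $e$. So does a pentagon whose octagon does not contain $e$.

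In an octagon containing $e$, the edges of $G$ that occur are $(1i,0j)$ for
\[
(i,j)=(2,3),\ (2,5),\ (2,7),\ (4,5),\ (4,7),\ (6,7).
\]
The edge $(14,05)$ comes only from the rung $\{\delta_1,\delta_5\}$. It is never the middle edge of the path of a hexagon, because a middle edge has $j-i\geq3$. The other five edges form a tree. For even $i$, the pentagon $P_i$ avoids this rung, and so maps to a trivial loop. The pentagon $P_1$ enters the rung by changing one of its two arcs and leaves by changing the other. Its image crosses the edge $(14,05)$ exactly once, and is therefore essential.

An octagon containing $e$ exists, since a diagram is connected and has at least three chords. By Section \ref{sect:octagon}, one of $\rL$ and $\rR$ therefore fails to follow from the remaining relations. Reflection exchanges $\rL$ and $\rR$ and preserves $\rI,\rT,\rC$, so the same is true of the other.
\end{proof}

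\begin{thebibliography}{99}

\bibitem{abe}
J. Abhau, C.-F. B\"odigheimer, R. Ehrenfried,
{\it Homology of the mapping class group for surfaces of genus 2 with boundary},
arXiv:0712.4254.

\bibitem{abp}
J. E. Andersen, A. J. Bene, R. C. Penner,
{\it Groupoid extensions of mapping class representations for bordered surfaces},
Topology Appl. 156 (2009), 2713--2725.

\bibitem{bene}
A. J. Bene,
{\it A chord diagrammatic presentation of the mapping class group of a once bordered surface},
arXiv:0802.2747.

\bibitem{bw}
A. Bj\"orner, M. Wachs,
{\it Shellable nonpure complexes and posets I},
Trans. Amer. Math. Soc. 348 (1996), 1299--1327.

\bibitem{godin}
V. Godin,
{\it The unstable integral homology of the mapping class groups of a surface with boundary},
Math. Ann. 337 (2007), 15--60.

\bibitem{harer85}
J. Harer,
{\it Stability of the homology of the mapping class groups of orientable surfaces},
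Ann. of Math. 121 (1985), 215--249.

\bibitem{harer86}
J. Harer,
{\it The virtual cohomological dimension of the mapping class group of an orientable surface},
Invent. Math. 84 (1986), 157--176.

\bibitem{hatcher}
A. Hatcher,
{\it On triangulations of surfaces},
Topology Appl. 40 (1991), 189--194.

\bibitem{lot}
R. Lipshitz, P. Ozsv\'ath, D. Thurston,
{\it Computing $\widehat{HF}$ by factoring mapping classes},
Geom. Topol. 18 (2014), 2547--2681.

\bibitem{mv}
C. Meusburger, T. Vo\ss,
{\it Mapping class group actions from Hopf monoids and ribbon graphs},
arXiv:2002.04089.

\bibitem{penner}
R. C. Penner,
{\it The decorated Teichm\"uller space of punctured surfaces},
Comm. Math. Phys. 113 (1987), 299--339.

\bibitem{tzanaki}
E. Tzanaki,
{\it Polygon dissections and some generalizations of cluster complexes},
J. Combin. Theory Ser. A 113 (2006), 1189--1198.

\bibitem{wahl}
N. Wahl,
{\it Homological stability for the mapping class groups of non-orientable surfaces},
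Invent. Math. 171 (2008), 389--424. Numbering as in arXiv:math/0601310.

\bibitem{zhan}
B. Zhan,
{\it Combinatorial proofs in bordered Heegaard Floer homology},
Algebr. Geom. Topol. 16 (2016), 2571--2636.

\end{thebibliography}

\end{document}
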